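\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\d{{\rm d}}
\def\N{{\cal N}}
\def\R{{\cal R}}
\newcommand{\pa}{\partial}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\diag}{\mathop{\rm diag}}
\begin{document}

\title{Impulsive waves on arbitrary null hypersurfaces\\ in electrovac direct product spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All impulsive waves which separate two electrovac direct products of constant-curvature 2-spaces are determined locally, with no assumption on the expansion, shear or symmetry of the front. For $\Lambda\neq0$ they are proved to be the non-expanding waves of Ortaggio and Podolsk\'y. For $\Lambda=0$ the Bertotti--Robinson universe admits exactly one further family. It is expanding, and its metric is given explicitly in terms of an arbitrary solution of the sine-Gordon equation. These waves combine a gravitational impulse, an electromagnetic shock and null dust. Those without dust lie on a light cone and depend on two parameters. The flat case is also solved, and the rigidity result is extended to higher dimensions.
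\end{abstract}

\section{Introduction}

Ortaggio and Podolsk\'y \cite{OP}, building on \cite{O02}, constructed impulsive waves in every electrovac product of two 2-spaces of constant curvature. Their solutions come from an ansatz which places the impulse on a horizon, where it neither expands nor shears. Later work added finite profiles \cite{PO}, spinning sources \cite{Kad}, extra dimensions \cite{Krt} and higher-order field equations \cite{O22}, always within the non-expanding Kundt class. In Minkowski and (anti-)de~Sitter spaces, by contrast, the cut and paste method also yields expanding waves \cite{Pen,NP,PG}. The general theory of null junctions is well developed \cite{BI,BH,MM}, but its explicit classifications concern totally geodesic fronts \cite{MM,MOS}. To our knowledge, it has not been determined which other null hypersurfaces of a direct product can carry an impulse. We answer this question here. We first present the solutions, including a new expanding family (this section). We then derive them and prove that there are no others (section~2). Lastly, we consider higher dimensions and a discontinuous cosmological constant (section~3).

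The backgrounds are $M_1\times M_2$, where $M_1$ is Lorentzian with constant curvature $K_1$ and $M_2$ is Riemannian with constant curvature $K_2$. They solve the Einstein--Maxwell equations when $K_1+K_2=2\Lambda$ and $K_2\ge K_1$. We reserve the name Bertotti--Robinson for the conformally flat case $K_2=-K_1\equiv K>0$.

By an \emph{impulsive wave} we mean a spacetime with a continuous metric, divided by a connected null hypersurface $\N=\{u=0\}$, with the following properties.
\begin{itemize}
\item[(a)] Each side is smooth up to $\N$ and is locally cut from such a background. The two backgrounds have the same $\Lambda$ but may otherwise differ.
\item[(b)] In a null tetrad $(k,l,m,\bar m)$ with $k$ tangent to $\N$, a term in $\delta(u)$ occurs only in $\Psi_4$ and $\Phi_{22}$. The coefficients $\hat\Psi_4$ and $\hat\Phi_{22}$ do not both vanish on any open subset of $\N$.
\end{itemize}
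Thus, as in \cite{OP}, the impulse consists of gravitational radiation and null dust, and it leaves no tail. Singular generators, such as point sources, are removed from $\N$. The signs $\pm$ refer to $u\gtrless0$, and $[f]=f_+-f_-$.

With $v$ increasing to the future, the waves of \cite{OP} are
\begin{equation}
\d s^2=\frac{2\,\d\zeta\,\d\bar\zeta}{(1+\frac12K_2\zeta\bar\zeta)^2}
-\frac{2\,\d u\,\d v+H(\zeta,\bar\zeta)\,\delta(u)\,\d u^2}{(1-\frac12K_1uv)^2}\ .
\label{OPmetric}
\end{equation}
This form stands for two halves of one background, joined by $v_+=v_--\frac12H$.

The new family has the continuous metric
\begin{equation}
\begin{aligned}
\d s^2&=-2\,\d u\,(\d v+\psi_x\,\d x-\psi_y\,\d y)+(\theta^1)^2+(\theta^2)^2\ ,\\
\theta^1&=\cos\beta\,\cos(V_1-\psi)\,\d x+\sin\beta\,\cos(V_1+\psi)\,\d y\ ,\\
\theta^2&=-\sin\beta\,\cos(V_2-\psi)\,\d x+\cos\beta\,\cos(V_2+\psi)\,\d y\ ,
\end{aligned}
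\label{new}
\end{equation}
where $V_1=v+\frac12Ku$ and $V_2=v-\frac12Ku$. The constants $K>0$ and $\beta$ take the values $K_\pm$, $\beta_\pm$ on the two sides, subject to
\begin{equation}
K_+\sin2\beta_+=K_-\sin2\beta_-\equiv4\mu\ ,\qquad
c\equiv K_-\cos2\beta_--K_+\cos2\beta_+\neq0\ .
\label{const}
\end{equation}
The function $\psi(x,y)$ is any solution of the sine-Gordon equation
\begin{equation}
\psi_{xy}=\mu\sin2\psi\ .
\label{SG}
\end{equation}
The metric is non-degenerate near the points of $\N$ at which $\Delta\equiv\cos(v-\psi)\cos(v+\psi)\ne0$. Taking $k=\pa_v$, $l=\pa_u$, and the real and imaginary parts of $m$ along $\pa_x-\psi_x\pa_v$ and $\pa_y+\psi_y\pa_v$, we shall find
\begin{equation}
\hat\Psi_4=-\frac c4\,\frac{\sin2v}{\Delta}\ ,\qquad
\hat\Phi_{22}=\frac c4\,\frac{\sin2\psi}{\Delta}\ .
\label{scalars}
\end{equation}

Two more metrics occur when both sides are flat. The first is
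\begin{equation}
\d s^2=-2\,\d u\,(\d r-\sigma_{\bar z}\,\d z-\bar\sigma_z\,\d\bar z)
+\big|r\,\d\bar z+(\sigma+uQ)\,\d z\big|^2\ ,
\label{flat2}
\end{equation}
where $Q=Q_\pm(z)$ are distinct holomorphic functions and $\sigma(z,\bar z)$ satisfies
\begin{equation}
{\rm Im}\,(2\sigma_{\bar z\bar z}-\sigma\bar Q_\pm)=0\ .
\label{flatcond}
\end{equation}
The second, with arbitrary real functions $p=p_\pm(x)$, $q(x)$ and $h(x)$, is
\begin{equation}
\d s^2=-2\,\d u\,\big(\d r+(qy+h)\,\d x\big)+(r+up)^2\d x^2+(\d y+uq\,\d x)^2\ .
\label{flat1}
\end{equation}

\begin{theorem}
For any impulsive wave the following statements hold.
\begin{itemize}
\item[\rm(i)] If $\Lambda\neq0$, then $K_1$ and $K_2$ do not jump, and the spacetime is (\ref{OPmetric}) near every point of $\N$.
\item[\rm(ii)] If one side is a Bertotti--Robinson universe, so is the other. Either the spacetime is (\ref{OPmetric}) near every point of $\N$, or it is (\ref{new})--(\ref{SG}) near every point of $\N$.
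\item[\rm(iii)] If both sides are flat, the spacetime is (\ref{OPmetric}), (\ref{flat2}) or (\ref{flat1}) near every point of an open dense subset of $\N$.
\end{itemize}
Conversely, wherever they are non-degenerate, all these metrics solve the Einstein--Maxwell equations with null dust on $\N$ as the only further source. No surface charge or current is present.
\end{theorem}

The possibilities are collected in table~1.

\begin{table}[htbp]
\centering
\begin{tabular}{|l|c|c|l|}\hline
background & metric & expanding & members without dust\\ \hline\hline
any, $\Lambda\ne0$ & (\ref{OPmetric}) & no & $H$ harmonic\\ \hline
Bertotti--Robinson & (\ref{OPmetric}) & no & $H$ harmonic\\
 & (\ref{new}) & yes & $\psi=0$ (light cone)\\ \hline
Minkowski & (\ref{OPmetric}) & no & $H$ harmonic\\
 & (\ref{flat2}) & yes & $\sigma=0$ (light cone)\\
 & (\ref{flat1}) & yes & none\\ \hline
\end{tabular}
\caption{Impulsive waves between electrovac direct products. The first row covers the (anti-)Nariai and Pleba\'nski--Hacyan universes, and ${\rm AdS}_2\times\mathbb S^2$ with unequal radii.}
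\end{table}

\section{Impulsive waves on an arbitrary null hypersurface}

Let $k=-\nabla u$ on $\N$. By rescaling $u$, this can be any future-directed field of generators. Let $l$ be null with $g(k,l)=-1$, and let $X,Y$ be tangent to $\N$. The standard junction formulae \cite{BI,BH} give
\begin{equation}
[\nabla_XY]=\Gamma(X,Y)\,k\ ,\qquad g([\nabla_Xl],Y)=\Gamma(X,Y)\ ,
\label{jump}
\end{equation}
where the symmetric tensor $\Gamma$ is the pull-back of $\frac12[\pa_ug]$ to $\N$. The only independent impulsive components of the Riemann tensor are $R_{abcd}\,l^aX^bl^cY^d=-\Gamma(X,Y)\delta(u)$. The restriction to $\Psi_4$ and $\Phi_{22}$ in (b) therefore means $\Gamma(k,\cdot)=0$, which is Penrose's type III matching \cite{Pen,BH}. In that case
\begin{equation}
\hat\Psi_4=-\Gamma(\bar m,\bar m)\ ,\qquad \hat\Phi_{22}=-\tfrac12\tr\Gamma\ .
\label{hat}
\end{equation}
The glued spacetime is locally determined by the two embeddings of $\N$, up to isometries of the backgrounds. Indeed, the geodesics tangent to $l$ extend any coordinates on $\N$ to both sides.

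Since $\Gamma(k,\cdot)=0$, the vector $\nabla_Xk$ is the same on both sides. Modulo $k$ it defines a symmetric operator $B$ on $T\N/k$, whose trace and trace-free part are the expansion and the shear. A second differentiation gives
\begin{equation}
[R(X,Y)k]=\big(\Gamma(X,\nabla_Yk)-\Gamma(Y,\nabla_Xk)\big)\,k\ .
\label{cod}
\end{equation}
In particular, \emph{the tidal operator $\R X\equiv R(X,k)k$ is the same on both sides}.

On either side, let $w$ be the length of the projection of $k$ on $M_2$. We call a generator \emph{principal} if $w=0$, in which case $\R=0$. If $w>0$, there are orthonormal frames $(e_0,e_1)$ of $M_1$ and $(e_3,e_2)$ of $M_2$ with $k=w(e_0+e_3)$. We then put
\[
l=\frac{e_0-e_3}{2w}\ ,\qquad \tau=-g(l,\cdot)|_{T\N}\ ,\qquad P=\ker\tau={\rm span}(e_1,e_2)\ .
\]
The curvature of the product gives
\begin{gather}
\R e_i=\rho_ie_i\ ,\qquad \rho_1=-w^2K_1\ ,\qquad \rho_2=w^2K_2\ ,\label{rho}\\
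R(X,Y)k=\tau(Y)\,\R X-\tau(X)\,\R Y\ .\label{Rk}
\end{gather}
Hence in a curved background $\R$ vanishes exactly on principal generators.

\begin{lemma}
If all generators are principal on both sides, the spacetime is locally (\ref{OPmetric}).
\end{lemma}

\begin{proof}
Here $T\N$ is spanned by $k$ and $TM_2$, so $\N$ is locally the product of a null geodesic of $M_1$ with $M_2$. Its induced metric is that of $M_2$. Therefore $[K_2]=0$, and $[K_1]=0$ because $\Lambda$ does not jump. Use the coordinates of (\ref{OPmetric}) with $H=0$ on each side, placing the geodesic at $u=0$. An isometry of $M_2$ makes $\zeta_+=\zeta_-$. The fields $\pa_{v_\pm}$ are parallel along $\N$, and $[\nabla_Xk]=0$ for every field of generators. Their ratio is thus a positive constant, which a boost sets to 1. It follows that $v_+=v_--\frac12H(\zeta,\bar\zeta)$ for some function $H$.
\end{proof}

For these waves $B=0$ and $\Gamma=-\frac12{\rm Hess}\,H$, and their field equations are treated in \cite{OP}.

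\begin{lemma}
Near a point where $\R\neq0$, the field $k$ can be scaled so that both $w_\pm$ are constant. Then $l$, $\tau$ and $P$ are the same on both sides. As operators on $P$,
\begin{equation}
\Gamma=\tfrac12[S]\,B\ ,
\label{key}
\end{equation}
where on each side $S=w^{-2}\diag(1,-1)$ in the frame $(e_1,e_2)$.
\end{lemma}

\begin{proof}
Both sides are curved and have $w>0$. Since $\tr\R^2=w^4(K_1^2+K_2^2)$ does not jump, $w_+/w_-$ is constant. This gives the scaling.

Let $\nu=[\tau]$. The image of $\R$ lies in both $P_+$ and $P_-$, so $\nu\circ\R=0$. By (\ref{cod}) and (\ref{Rk}), the vector $\nu(Y)\R X-\nu(X)\R Y$ is parallel to $k$. It also lies in $P_\pm$, so it vanishes. Choose $Y\neq0$ in the image of $\R$. Then $\nu(Y)=0$ and $\R Y\ne0$, which gives $\nu(X)=0$ for all $X$. Thus $\tau$, $P$ and $l$ are common to the two sides.

Finally, let $\Pi$ be the parallel operator equal to $+1$ on $TM_1$ and $-1$ on $TM_2$, so that $l=\Pi k/(2w^2)$. As $g(k,k)$ and $g(k,\Pi k)$ are constant, $\nabla_Xk\in P$. Therefore $\nabla_Xl=\frac12S\,\nabla_Xk$, and (\ref{jump}) gives (\ref{key}).
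\end{proof}

We shall also need the structure equations of the product. With $\theta^a$ dual to $e_a$, $\nabla e_0=\omega^1e_1$ and $\nabla e_3=\omega^2e_2$, they are
\begin{equation}
\begin{aligned}
\d\theta^0&=\theta^1\wedge\omega^1\ ,&\d\theta^1&=\theta^0\wedge\omega^1\ ,&\d\omega^1&=K_1\,\theta^0\wedge\theta^1\ ,\\
\d\theta^3&=-\theta^2\wedge\omega^2\ ,&\d\theta^2&=\theta^3\wedge\omega^2\ ,&\d\omega^2&=-K_2\,\theta^3\wedge\theta^2\ .
\end{aligned}
\label{SE}
\end{equation}
On $\N$ we have $\theta^0=\theta^3=w\tau$. For constant $w$ we have $\nabla k=\Omega^1e_1+\Omega^2e_2$ with $\Omega^i=w\omega^i$. Hence, with no summation,
\begin{equation}
\d\theta^i=\tau\wedge\Omega^i\ ,\qquad \d\Omega^i=-\rho_i\,\tau\wedge\theta^i\ ,\qquad
\d\tau=w^{-2}\,\theta^1\wedge\Omega^1\ .
\label{SEN}
\end{equation}
The forms $\theta^a,\omega^i$ are the Maurer--Cartan forms of the two frames. They therefore fix the embedding of $\N$ up to an isometry of the background.

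\subsubsection*{The $\Lambda\neq0$ case}

Suppose that $\R\neq0$ somewhere. By (\ref{rho}), the trace-free part of $\R$ on $P$ is $-\Lambda w^2\diag(1,-1)$. Both $\R$ and $\Lambda\ne0$ are common to the two sides, so $w$ and $S$ are common as well. Equation (\ref{key}) then gives $\Gamma=0$ on an open set, contrary to (b). Hence $\R\equiv0$, every generator is principal, and Lemma~1 proves part (i).

\subsubsection*{The Bertotti--Robinson case}

Here $\R=w^2K\cdot{\rm id}$ on $P$. It no longer singles out the directions $e_1,e_2$, and this leaves room for new solutions.

\medskip\noindent\emph{Existence.} For the metric (\ref{new}) put $A=\psi_x\d x-\psi_y\d y$, $\tau=\d v+A$ and
\[
\theta^0=K^{-1/2}(\d V_1+A)\ ,\qquad \theta^3=K^{-1/2}(\d V_2+A)\ ,\qquad \omega^i=K^{1/2}\pa_v\theta^i\ .
\]
Then $-(\theta^0)^2+(\theta^3)^2=-2\,\d u\,\tau$, so the $\theta^a$ form an orthonormal coframe. For $f=\cos$ or $\sin$, and $V=V_1$ or $V_2$,
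\begin{align*}
\d\big(f(V-\psi)\,\d x\big)&=(\d V+A)\wedge f'(V-\psi)\,\d x\ ,\\
\d\big(f(V+\psi)\,\d y\big)&=(\d V+A)\wedge f'(V+\psi)\,\d y\ .
\end{align*}
These identities give the last two columns of (\ref{SE}), with $K_2=-K_1=K$. Moreover,
\[
\d A=-2\psi_{xy}\,\d x\wedge\d y\ ,\qquad
\theta^1\wedge\pa_v\theta^1=-\theta^2\wedge\pa_v\theta^2=-\tfrac12\sin2\beta\,\sin2\psi\,\d x\wedge\d y\ .
\]
The first column of (\ref{SE}) is thus equivalent to $4\psi_{xy}=K\sin2\beta\sin2\psi$. This holds on both sides by (\ref{const}) and (\ref{SG}). Each side is therefore locally a Bertotti--Robinson universe.

On $u=0$ we have
\begin{equation}
\theta^1=\cos\beta\,\vartheta^1+\sin\beta\,\vartheta^2\ ,\qquad
\theta^2=-\sin\beta\,\vartheta^1+\cos\beta\,\vartheta^2\ ,
\label{rot}
\end{equation}
with $\vartheta^1=\cos(v-\psi)\,\d x$ and $\vartheta^2=\cos(v+\psi)\,\d y$. Since $(\theta^1)^2+(\theta^2)^2$ is then independent of $K$ and $\beta$, the metric is continuous. In the coframe $\vartheta^i$ we have $B=\diag(\lambda_1,\lambda_2)$, where $\lambda_1=-\tan(v-\psi)$ and $\lambda_2=-\tan(v+\psi)$. Differentiating (\ref{new}) at $u=0$ gives
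\[
\pa_ug=K\cos2\beta\,\big(\lambda_1(\vartheta^1)^2-\lambda_2(\vartheta^2)^2\big)
+K\sin2\beta\,(\lambda_1+\lambda_2)\,\vartheta^1\vartheta^2\ .
\]
By (\ref{const}), $\Gamma(k,\cdot)=0$ and $\Gamma=-\frac c2\diag(\lambda_1,-\lambda_2)$. Now (\ref{hat}) yields (\ref{scalars}).

On each side the Einstein--Maxwell equations, in Gaussian units, hold with
\begin{align*}
F&=\sqrt K\,(\cos\beta\,\theta^0\wedge\theta^1-\sin\beta\,\theta^3\wedge\theta^2)\ ,\\
{*F}&=\sqrt K\,(\sin\beta\,\theta^0\wedge\theta^1+\cos\beta\,\theta^3\wedge\theta^2)\ ,
\end{align*}
for one orientation, which is continuous across $\N$. The jumps are
\begin{equation}
[F]=-\tfrac c2\,\d u\wedge\vartheta^1\ ,\qquad [{*F}]=\tfrac c2\,\d u\wedge\vartheta^2\ .
\label{shock}
\end{equation}
Both are annihilated by $\d u\,\wedge$, so $\d F=0=\d{*F}$ as distributions. The impulse is thus accompanied by a source-free electromagnetic shock.

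\medskip\noindent\emph{Uniqueness.} Let one side of an impulsive wave be a Bertotti--Robinson universe. If $\R\equiv0$, the generators are principal on that side and $B=0$. They are then principal on the other side too. (If that side were flat, $\N$ would be a null hyperplane, which is principal for a suitable splitting.) Lemma~1 shows that the two backgrounds agree and that the metric is (\ref{OPmetric}).

Now consider a point where $\R\ne0$. Both sides are curved, and we scale $k$ so that $\R={\rm id}$, that is $w_\pm^{-2}=K_\pm$. After a possible change of sign of $e_2^+$, the frames $e_i^\pm$ of $P$ differ by a rotation through an angle $\alpha$. The pairs $\theta^i$ and $\Omega^i$ undergo the same rotation. Comparing the first equation of (\ref{SEN}) on the two sides gives $\d\alpha\wedge\theta^i=0$ for $i=1,2$. So $\alpha$ is constant.

It follows that the symmetric trace-free operator $[S]$ has constant components in the frames $e_i^\pm$. It is non-zero by (b) and (\ref{key}). Let $\vartheta^i$ be dual to an orthonormal eigenframe of $[S]$. Then (\ref{rot}) holds with constant angles $\beta_\pm$, and in this frame
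\[
S=K\begin{pmatrix}\cos2\beta&\sin2\beta\\ \sin2\beta&-\cos2\beta\end{pmatrix} .
\]
That $[S]$ is diagonal and non-zero is exactly condition (\ref{const}). Since $\Gamma$ is symmetric, (\ref{key}) shows that $B$ commutes with $[S]$. Hence $B=\diag(\lambda_1,\lambda_2)$ in the same frame, and (\ref{SEN}) becomes
\begin{equation}
\d\vartheta^i=\tau\wedge\lambda_i\vartheta^i\ ,\qquad
\d(\lambda_i\vartheta^i)=-\tau\wedge\vartheta^i\ ,\qquad
\d\tau=2\mu\,(\lambda_2-\lambda_1)\,\vartheta^1\wedge\vartheta^2\ .
\label{red}
\end{equation}

Write $\lambda_i=-\tan\phi_i$ with $|\phi_i|<\pi/2$, and $\vartheta^i=\cos\phi_i\,\xi^i$. The complex forms $Z^i=(1-{\rm i}\lambda_i)\vartheta^i=e^{{\rm i}\phi_i}\xi^i$ satisfy $\d Z^i={\rm i}\,\tau\wedge Z^i$. Multiplying by $e^{-{\rm i}\phi_i}$ and taking real and imaginary parts, we obtain
\[
\d\xi^i=0\ ,\qquad (\d\phi_i-\tau)\wedge\xi^i=0\ .
\]
Thus $\xi^1=\d x$ and $\xi^2=\d y$ locally, and $k(\phi_i)=1$. Define $v$ and $\psi$ by $\phi_1=v-\psi$ and $\phi_2=v+\psi$. Then $(v,x,y)$ are coordinates on $\N$, with $k=\pa_v$ and $\psi=\psi(x,y)$. The two relations $(\d\phi_i-\tau)\wedge\xi^i=0$ give $\tau=\d v+\psi_x\d x-\psi_y\d y$. The last equation of (\ref{red}) now reads $-2\psi_{xy}=-2\mu\sin2\psi$, which is (\ref{SG}). On each side, $\tau$, $\theta^i$ and $\Omega^i$ coincide with the forms induced by (\ref{new}). The spacetime is therefore locally (\ref{new}).

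It remains to exclude a front which is partly of each kind. Let $U$ be a component of $\{\R\neq0\}$. On $U$ the eigenvalues $\pm c$ of $[S]$ are non-zero constants. Near a boundary point of $U$, take a smooth nowhere vanishing field of generators $\tilde k$, and define $\tilde w$, $\tilde B$, $\tilde\Gamma$ from it on the side $u<0$. In $U$ we have $k=K_-^{-1/2}\tilde k/\tilde w$, so (\ref{key}) gives
\[
\|\tilde B\|=2K_-\,|c|^{-1}\,\tilde w^2\,\|\tilde\Gamma\|\le C\tilde w^2\ .
\]
The projection on $TM_2$ is parallel, and hence $|\d\tilde w|\le C'(\|\tilde B\|+\tilde w)\le C''\tilde w$ in any auxiliary Riemannian metric. By Gronwall's inequality, $\tilde w$ cannot reach zero along a path of finite length in $U$. So $U$ has no boundary point in $\N$, and $U=\N$. This proves part (ii).

\medskip\noindent\emph{Interpretation.} Equation (\ref{scalars}) can be written as $\hat\Psi_4=\frac c4(\lambda_1+\lambda_2)$ and $\hat\Phi_{22}=\frac c4(\lambda_1-\lambda_2)$. The gravitational amplitude is proportional to the expansion of the front, and the density of the dust to its shear. (That shear requires matter between vacuum regions with $[\Psi_2]=0$ was noted in \cite{BH}.)

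There is no dust precisely when $\sin2\psi\equiv0$, so that we may take $\psi=0$. With $\chi+{\rm i}\varphi=\sqrt K\,e^{-{\rm i}\beta}(x+{\rm i}y)$, each side becomes
\[
K\,\d s^2=-\d V_1^2+\cos^2V_1\,\d\chi^2+\d V_2^2+\cos^2V_2\,\d\varphi^2\ .
\]
The front $V_1=V_2$ is the light cone of the event $V_1=V_2=-\pi/2$, with its two principal generators removed. The function $\eta=e^{\chi+{\rm i}\varphi}$ is a stereographic coordinate on the sphere of generators, and the two sides are joined by
\begin{equation}
\eta_+=(\eta_-)^{\kappa}\ ,\qquad \kappa=\sqrt{K_+/K_-}\;e^{-{\rm i}[\beta]}\ .
\end{equation}
Every non-zero complex $\kappa$ with $\kappa^2\neq1$ occurs, because (\ref{const}) only requires $K_-e^{-2{\rm i}\beta_-}(\kappa^2-1)$ to be real and non-zero. Thus, of the arbitrary holomorphic warps which Penrose's construction allows in flat space, only the powers survive. For real $\kappa>1$, let $\varphi_+$ have period $2\pi$. Then $\varphi_-$ has period $2\pi/\kappa$, and we obtain an analogue of the snapping cosmic string \cite{NP,PG}. The conical deficit disappears behind the wave, and the field strength increases by the factor $\kappa$.

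For constant $\psi$ and $\beta_\pm=0$, the metric (\ref{new}) has the plane-symmetric Bell--Szekeres form \cite{BS} with a piecewise linear phase. Metrics of this kind were considered for superposed shock waves in \cite{GH}, and we claim no novelty for them. The general solution contains two free functions of one variable, $\psi(x,0)$ and $\psi(0,y)$. An elementary example is the kink $\psi=2\arctan e^{x+2\mu y}$. For $c>0$ and $\Delta>0$ its density is positive on the half-plane $x+2\mu y<0$. A sine-Gordon equation also governs certain constant-angle surfaces in Riemannian products \cite{DK}.

Where $\Delta>0$, the surface density $\hat\Phi_{22}/4\pi$ integrated over a section of a bundle of generators is $E=\frac{c}{16\pi}\int\sin2\psi\,\d x\,\d y$, independently of the section. For $\mu\ne0$ and a coordinate rectangle, (\ref{SG}) gives
\[
E=\frac{c}{16\pi\mu}\big(\psi(x_1,y_1)-\psi(x_1,y_0)-\psi(x_0,y_1)+\psi(x_0,y_0)\big)\ .
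\]
This is the classical formula of Hazzidakis \cite{Spi}. If $0<\psi<\pi/2$ on the rectangle, then $|E|<|c/(16\mu)|$, however large the rectangle is.

\subsubsection*{The Minkowski case}

We work on the open dense set where the rank of $B$ is locally constant, and regard the frame vectors as functions with values in Minkowski space. If $B=0$, then $\N$ is a null hyperplane and Lemma~1 applies.

In the other two cases we shall find a null frame $(k,l,e_1,e_2)$, common to both sides and constant along the generators, such that
\begin{equation}
\d k=\Omega^ie_i\ ,\qquad \d e_i=\Omega^i\,l+\pi^ik\ ,\qquad \d l=\pi^ie_i\ .
\label{frame}
\end{equation}
Repeated indices are now summed. The position vector obeys $\d{\bf x}=\tau k+\theta^ie_i$. The integrability conditions of these equations are
\begin{gather}
\d\Omega^i=0=\d\pi^i\ ,\qquad \pi^i\wedge\Omega^i=0\ ,\qquad \pi^1\wedge\Omega^2=\pi^2\wedge\Omega^1\ ,\label{int1}\\
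\theta^i\wedge\Omega^i=0\ ,\qquad \d\theta^i=\tau\wedge\Omega^i\ ,\qquad \d\tau=\theta^i\wedge\pi^i\ .\label{int2}
\end{gather}
Only $\pi^i$ can jump, and $\Gamma=[\pi^i]\otimes\theta^i$. The map ${\bf x}+ul$ pulls the flat metric back to
\begin{equation}
\d s^2=-2\,\d u\,\tau+(\theta^1+u\pi^1)^2+(\theta^2+u\pi^2)^2\ .
\label{flatgen}
\end{equation}
Conversely, by the Frobenius theorem, any solution of (\ref{int1}) and (\ref{int2}) makes (\ref{flatgen}) flat. It is therefore enough to solve these equations on both sides.

If $B$ has rank two, take $k$ constant along the generators. Then $g(\d k,\d k)$ is a Riemannian metric on the space of generators, and it is rescaled when $k$ is. Choose the scale and a coordinate $z=x+{\rm i}y$ so that it equals $\d z\,\d\bar z$. Put $e_1=k_x$ and $e_2=k_y$. The rotation form $g(\d e_1,e_2)$ vanishes because $\d(\d k)=0$, so (\ref{frame}) holds with $\Omega^1+{\rm i}\Omega^2=\d z$. Equations (\ref{int1}) say that $\pi^1-{\rm i}\pi^2=Q\,\d z$ with $Q$ holomorphic. The first equation of (\ref{int2}) gives $\theta^1-{\rm i}\theta^2=r\,\d\bar z+\sigma\,\d z$ with $r$ real. The second gives $k(r)=1$, $k(\sigma)=0$ and $\tau=\d r-\sigma_{\bar z}\d z-\bar\sigma_z\d\bar z$. The third is (\ref{flatcond}). We obtain (\ref{flat2}), for which $\bar\sigma[Q]$ is real and
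\[
\hat\Phi_{22}=\frac{\bar\sigma\,[Q]}{r^2-|\sigma|^2}\ .
\]
The dust is absent only for $\sigma=0$, which gives Penrose's spherical waves \cite{Pen}.

The form $\Gamma(X,BY)={\rm Re}\,([Q]\,\d z^2)(X,Y)$ does not depend on the scale of $k$. Away from its zeros we may thus choose $z$ so that $[Q]=1$. Then $\sigma$ is real, and (\ref{flatcond}) becomes $\sigma_{xy}=-\sigma\,{\rm Im}\,Q$. In other words, $\sigma_{xy}/\sigma$ is harmonic wherever $\sigma\neq0$. This is Blaschke's equation for the $L$-isothermic surfaces of Laguerre geometry, and the shift of $Q$ is their known spectral deformation \cite{MN}.

If $B$ has rank one, the direction of $k$ traces out a curve. We may take $k=k(x)$, with $e_1=k'$ of unit length. The condition $g(e_1',e_2)=0$ fixes the freedom $e_2\to e_2+fk$. By (\ref{jump}), it does so in the same way on both sides. Then (\ref{frame}) holds with $\Omega^1=\d x$, $\Omega^2=0$, $\pi^1=p(x)\d x$ and $\pi^2=q(x)\d x$, and (\ref{int1}) is satisfied. Equations (\ref{int2}) give in turn $\theta^1=r\,\d x$, $\theta^2=\d y$ and $\tau=\d r+(qy+h(x))\,\d x$. In particular $[q]=0$. We obtain (\ref{flat1}), with $\hat\Psi_4=\hat\Phi_{22}=-[p]/2r$. This proves part (iii) and completes the proof of the theorem.

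\section{Some generalizations}

We have shown that the family of \cite{OP} exhausts the impulsive waves in direct products when $\Lambda\ne0$, and we have found the waves which must be added to it when $\Lambda=0$. The classification is local, and it does not cover shells with pressure or impulses followed by a tail. The method does, however, give two further results.

First, the rigidity persists in higher dimensions. Let $M_1$ and $M_2$ have constant curvature and any dimensions $\geq2$, with $K_1+K_2\ne0$. Take the same background on both sides, and define an impulse by $\Gamma(k,\cdot)=0$, with $\Gamma$ not vanishing on any open set. Equations (\ref{rho}) and (\ref{Rk}) still hold, now with eigenspaces $P\cap TM_1$ and $P\cap TM_2$. So does the proof of Lemma~2, with $S=w^{-2}\Pi|_P$. Since $\rho_2-\rho_1=w^2(K_1+K_2)$, the operator $\R$ determines $w$ and both eigenspaces. Thus $[S]=0$, and $\Gamma=0$ wherever $w>0$. \emph{The generators of any impulse are therefore tangent to $M_1$.} If $\dim M_1=2$, the proof of Lemma~1 shows that the wave is a non-expanding one, obtained by shifting $v$. This applies to the Einstein--Maxwell solution ${\rm AdS}_2\times\mathbb S^{D-2}$ with $\Lambda=0$, for which $K_1=-(D-3)^2K_2$. Among these spacetimes, only $D=4$ admits expanding waves.

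Second, part (i) of the theorem fails if $\Lambda$ is allowed to jump, and the additional waves can all be found near any point where $\R\neq0$. Let $\Lambda_+\neq\Lambda_-$ in four dimensions. By (\ref{rho}), $\R$ is a multiple of the identity exactly when $\Lambda=0$, so neither value of $\Lambda$ vanishes. With the scaling of Lemma~2, $\R$ has distinct constant eigenvalues $\rho_1,\rho_2$. In its eigenframe $S_\pm=s_\pm\diag(1,-1)$, where the constants $s_\pm\neq0$ satisfy $2\Lambda_\pm=s_\pm(\rho_2-\rho_1)$. Hence $[s]\ne0$, and (\ref{key}) forces $B$ to be diagonal. Equations (\ref{SEN}) then give $\tau=\d v$, $\theta^1=f_1(v,x)\,\d x$ and $\theta^2=f_2(v,y)\,\d y$, with $\pa_v^2f_i=-\rho_if_i$. These are the forms induced on $u=0$ by
\begin{equation}
\d s^2=-2\,\d u\,\d v+f_1(v+\tfrac12su,\,x)^2\,\d x^2+f_2(v-\tfrac12su,\,y)^2\,\d y^2\ ,\qquad s=s_\pm\ .
\end{equation}
Since $-2\,\d u\,\d v=s^{-1}\big(\d(v-\frac12su)^2-\d(v+\frac12su)^2\big)$, each side is indeed a direct product, with curvatures $-s\rho_1$ and $s\rho_2$. The impulse is $\Gamma=\frac12[s]\diag(\pa_vf_1/f_1,\,-\pa_vf_2/f_2)$. In the limit $s_-=0$ the region ahead becomes a plane wave. This limit includes the junction by which Barrab\`es and Hogan \cite{BH14} generate a cosmological constant in a collision of shock waves.

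\end{document}
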